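\documentclass{amsart}
\usepackage{amssymb,mathtools,hyperref}
\newtheorem{theo}{Theorem}[section]
\newtheorem{coro}[theo]{Corollary}
\newtheorem{lemm}[theo]{Lemma}
\theoremstyle{definition}
\newtheorem{defi}[theo]{Definition}
\numberwithin{equation}{section}
\newcommand{\PP}{\mathbb P}
\newcommand{\Q}{\mathbb Q}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\kk}{\mathbf k}
\newcommand{\cN}{\mathcal N}
\newcommand{\cC}{\mathcal C}
\newcommand{\sa}{\mathsf a}
\newcommand{\sbb}{\mathsf b}
\newcommand{\eps}{\varepsilon}
\newcommand{\an}{\mathrm{an}}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\PGL}{PGL}

\title[Arithmetic degrees of very general rational maps]{The Kawaguchi--Silverman and dynamical Mordell--Lang conjectures for very general rational maps}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

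\begin{abstract}
Let $f$ be any dominant rational self-map of $\PP^d$ of degree $\delta\geq2$ over a field of characteristic zero, and let $g=A\circ f$ with $A$ a generic linear automorphism. We prove that the Moriwaki height along every infinite $g$-orbit is asymptotic to a positive multiple of $\delta^n$, and that every $g$-orbit has the dynamical Mordell--Lang property. Consequently, the Kawaguchi--Silverman conjecture in the form proposed by Luo and Song, Silverman's conjecture on canonical heights, and the dynamical Mordell--Lang conjecture hold at all complex points for a very general member of any irreducible family of such maps which is stable under composition with linear automorphisms. This includes very general Cremona transformations in every dimension. The proof degenerates $A$ and follows the orbit along Berkovich curves in the parameter space.
\end{abstract}

\maketitle

\section*{Introduction}

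Let $g:\PP^d\dashrightarrow\PP^d$ be a dominant rational map over an algebraically closed field $\kk$ of characteristic $0$. Its geometric complexity is measured by the first dynamical degree $\lambda_1(g)=\lim_n(\deg g^n)^{1/n}$. We write $\PP^d_g(\kk)$ for the set of points whose forward orbit never meets the indeterminacy locus of $g$. For such a point $x$, choose a finitely generated field of definition of $(g,x)$ and a Moriwaki height $h$ attached to a big and nef polarization of this field \cite{Mor}. The \emph{arithmetic degree} of $x$ is
\[
\alpha(g,x)=\lim_{n\to\infty}\max\{1,h(g^n(x))\}^{1/n},
\]
provided that the limit exists. Luo and Song \cite{LS} showed that the upper and lower limits do not depend on the choices and are at most $\lambda_1(g)$. Extending the conjecture of Kawaguchi and Silverman \cite{KS} from $\overline\Q$ to $\kk$, they predicted that the limit always exists, and that it equals $\lambda_1(g)$ when the orbit is Zariski dense. They proved the equality at a very general point of an endomorphism.

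In this article we let the map be very general and the point be arbitrary.

\begin{defi}
Let $f:\PP^d\dashrightarrow\PP^d$ be a dominant rational map defined over a finitely generated subfield $k\subset\kk$. A \emph{generic twist} of $f$ is a map $A\circ f$, where $A\in\PGL_{d+1}(\kk)$ lies on no proper closed subset defined over $k$.
\end{defi}

Twisting does not change the indeterminacy locus, the critical locus or the topological degree, and we assume nothing about any of them.

\begin{theo}[Theorem \ref{theo_KSC}]\label{theo_A}
Let $g$ be a generic twist of a dominant rational self-map of $\PP^d$ of degree $\delta\geq 2$. Then $\lambda_1(g)=\delta$, and for every $x\in\PP^d_g(\kk)$ the limit
\[
\widehat h_g(x)=\lim_{n\to\infty}\delta^{-n}h(g^n(x))
\]
exists. It is positive if and only if the orbit of $x$ is infinite. In particular $\alpha(g,x)$ exists, and $\alpha(g,x)=\lambda_1(g)$ unless $x$ is preperiodic.
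\end{theo}

The positivity of $\widehat h_g$ on dense orbits was conjectured by Silverman \cite{Sil} over $\overline\Q$, and is stronger than the equality of degrees. The same method proves the dynamical Mordell--Lang conjecture for these maps.

\begin{theo}[Theorem \ref{theo_DML}]\label{theo_B}
Let $g$ be as above, let $x\in\PP^d_g(\kk)$, and let $V\subset\PP^d_\kk$ be closed. Then $\{n\geq0\mid g^n(x)\in V\}$ is the union of a finite set and finitely many arithmetic progressions.
\end{theo}

\begin{coro}\label{coro_C}
Let $\mathcal M$ be an irreducible subvariety of the space of dominant rational self-maps of $\PP^d_\C$ of degree $\delta\geq2$, stable under left composition with $\PGL_{d+1}$. For $g\in\mathcal M$ outside a countable union of proper subvarieties, the conclusions of Theorems \ref{theo_A} and \ref{theo_B} hold for all $x\in\PP^d_g(\C)$.
\end{coro}

Indeed, let $\mathcal M$ be defined over a countable algebraically closed field $k_0$, and let $g$ be a generic point of $\mathcal M$ over $k_0$. If $A$ is generic over $k_0(g)$, then $A\circ g$ is again a generic point. Some automorphism of $\C$ therefore carries $A\circ g$ to $g$, and the conclusions are invariant under such automorphisms.

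The corollary applies to each irreducible component of the space of Cremona transformations of given degree and dimension. It also applies to quadratic maps of $\PP^2$ with one simple base point, for which $(\lambda_1,\lambda_2)=(2,3)$. We stress that transcendental coefficients are essential in our proof. It does not settle either conjecture for a given map over $\overline\Q$.

The difficulty is that $x$ may be any algebraic function of the entries of $A$. Thus $x$ may become special under whichever specialization of $A$ one chooses. We consider absolute values for which the singular values of $A$ have pairwise different sizes. Every orbit is then eventually confined to one of $d+1$ hyperbolic pieces, which we index by a \emph{level} $0\leq i\leq d$. We first show, using Faltings' theorem, that the absolute value can be moved until the level is at most $1$. If moreover $\widehat h_g(x)=0$, the orbit converges there to a cycle. Unless $x$ is preperiodic, one multiplier of this cycle then stays attracting along a whole Berkovich curve of parameters, and this contradicts the maximum principle.

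\subsection*{Comparison with previous works}
For maps with indeterminacy, the equality $\alpha=\lambda_1$ is known mainly in the presence of extra structure, as for monomial maps and regular affine automorphisms (see \cite{Sil}), or under conditions on the dynamical degrees. Matsuzawa and Wang \cite{MW} treat generic orbits when $\lambda_1>\lambda_2$, and Xie \cite{Xie2} treats a class of surface maps containing the birational ones. For arbitrary maps over $\overline\Q$, the arithmetic degree of a generic orbit exists \cite{Mat}, some points have arithmetic degree close to $\lambda_1$ \cite{MX}, and there are refined upper bounds for heights \cite{HS}. For endomorphisms, the possible arithmetic degrees of dense orbits are restricted in \cite{SXY}. Theorem \ref{theo_A} needs no condition on the higher dynamical degrees and no genericity of the orbit.

The dynamical Mordell--Lang conjecture is known, for instance, for \'etale maps \cite{BGT} and polynomial maps of the plane \cite{Xie1}. The closest result to Theorem \ref{theo_B} is due to Fakhruddin \cite{Fak}, who proved it for the generic endomorphism of $\PP^d$. In the notation of Corollary \ref{coro_C}, this is the case where $\mathcal M$ is the whole space of maps.

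Generic twists were studied in complex dynamics by De Th\'elin and Vigny \cite{DTV,Vig}, and the idea of making $A$ strongly contracting comes from their work. Applying finiteness theorems for points on curves to successive preimages is familiar from \cite{Xie1}, and the passage from linearization to the Mordell--Lang property goes back to \cite{GT}. We also use theorems of Baker \cite{Bak} and DeMarco \cite{DeM} on families of maps of $\PP^1$.

\subsection*{Organization of the paper}
In Section \ref{Sec_twist}, we put a generic twist in a normal form and collect general position statements. In Section \ref{Sec_deg}, we define levels and study how they vary with the absolute value. In Section \ref{Sec_descent}, we lower the level to at most $1$. Theorems \ref{theo_A} and \ref{theo_B} are proved in Sections \ref{Sec_KSC} and \ref{Sec_DML}.

\section{Generic twists over finitely generated fields}\label{Sec_twist}

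For $d=1$, Theorem \ref{theo_A} follows from the Northcott property and Theorem \ref{theo_B} is trivial. We assume $d\geq2$ throughout.

\subsection{Spread-outs and heights}
Let $K_1\supset k(A)$ be a finitely generated field of definition of $x$ and $V$. After adjoining to $k$ a transcendence basis of $K_1/k(A)$, the matrix $A$ is still generic and $K_1/k(A)$ is finite. Let $P,Q$ be square matrices of indeterminates of size $d+1$, with rows and columns indexed by $0,\dots,d$. Let $\eps=(\eps_1,\dots,\eps_d)$ be further indeterminates, and put
\[
s_0=1,\qquad s_i=\eps_1\cdots\eps_i,\qquad D=\diag(s_0,\dots,s_d).
\]
The substitution $A=PDQ$ embeds $K_1$ in a finite extension $K$ of $k(P,Q,\eps)$. By \cite[Theorem 1.5]{LS}, the Moriwaki heights of $K_1$ and $K$ bound each other on $\PP^d(K_1)$, up to positive multiplicative and additive constants. After conjugating by $P$, we may therefore assume that
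\[
g=D\circ F,\qquad F=Q\circ f\circ P=[F_0:\dots:F_d],\qquad x_n:=g^n(x)\in\PP^d(K).
\]
We will freely replace $K$ by a finite extension. We write $\kappa$ for an algebraic closure of $k(P,Q)$.

\begin{lemm}\label{lemm_height}
Let $K_0\subset K$ be a subfield over which $K$ has transcendence degree $1$. Let $C$ be a geometric component of the smooth projective curve over $K_0$ with function field $K$. Then the degree $\deg_Cy$ of the morphism $C\to\PP^d$ given by $y\in\PP^d(K)$ is $O(\max\{1,h(y)\})$.
\end{lemm}
\begin{proof}
Let $e$ be the transcendence degree of $K/\Q$. Choose a normal projective arithmetic model $B$ of $K$ on whose generic fiber a transcendence basis of $K_0$ defines a morphism to $(\PP^1)^{e-1}$. Let $H_1,\dots,H_{e-1}$ be the pullbacks of the point classes. We may take for $h$ the naive height of an ample polarization $\overline H$ \cite[\S1.2]{LS}.

Normalize a coordinate of $y$ to be $1$, and let $E$ be the polar divisor of $y$ on $B_\Q$. All terms in the naive height are nonnegative. A horizontal prime divisor $Y$ has $(\overline H|_Y)^e\geq c\,(H^{e-1}\cdot Y_\Q)$ with $c>0$ fixed, because the absolute minimum of $\overline H$ is positive. Hence $h(y)\geq c\,(H^{e-1}\cdot E)$. On the other hand, $\deg_Cy\leq(H_1\cdots H_{e-1}\cdot E)=O(H^{e-1}\cdot E)$.
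\end{proof}

\subsection{General position}
We use coordinates $X_0,\dots,X_d$ on the source of $F$ and $Y_0,\dots,Y_d$ on its target. Put
\[
E_i=\{X_{i+1}=\dots=X_d=0\},\qquad E^j=\{Y_0=\dots=Y_{j-1}=0\}.
\]
Relative to $f$, these are two generic flags. Let $\Delta_r=\det(\partial F_a/\partial X_b)_{0\leq a,b\leq r}$. Resolve the indeterminacy of $f$ over $k$. This gives a smooth projective variety $\Gamma$ and morphisms $\pi,\rho:\Gamma\to\PP^d$ with $\rho=F\circ\pi$, such that $\pi$ is an isomorphism over the domain of $F$. Set
\[
Z_{i,j}=\pi^{-1}(E_i)\cap\rho^{-1}(E^j),\qquad Z_i=Z_{i,i},\qquad e_i=\#Z_i(\kappa).
\]

\begin{lemm}\label{lemm_position}
The following statements hold over $\kappa$.
\begin{enumerate}
\item $Z_{i,j}$ is empty for $i<j$, smooth of dimension $i-j$ for $i\geq j$, and irreducible for $i>j$. We have $e_i\geq2$ for $1\leq i\leq d-1$.
\item The map $F$ is defined and \'etale at the points of $\pi(Z_i)$, which we identify with $Z_i$. None of $X_0,\dots,X_i,F_i,\Delta_i,\dots,\Delta_d$ vanishes at these points.
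\item $F_0$ and $F_1$ have no common zero on the line $E_1$. Thus $\varphi=(F_1/F_0)|_{E_1}$ has degree $\delta$.
\item Let $2\leq j\leq d$ and $S=Z_{j,j-1}$. The functions $\sa=X_j/X_{j-1}$ and $\sbb=Y_{j-1}/Y_j$ on $S$ are given by pencils without base points. Their zero divisors are the disjoint reduced sets $Z_{j-1}$ and $Z_j$. For each $z^*\in Z_j$, there is $z'\in S\setminus Z_j$ with $\sa(z')=\sa(z^*)$.
\end{enumerate}
\end{lemm}
\begin{proof}
Since $\pi$ and $\rho$ are generically finite, the first sentence of (1) is Bertini's theorem. The sequence $(e_i)$ is log-concave by the Khovanskii--Teissier inequalities, with $e_1=\delta$ and $e_d\geq1$. This gives the second sentence.

The set $Z_i$ avoids any proper closed subset of $\Gamma$ defined over $k$, so $F$ is \'etale there. The basis of $E_i$ is general and $Z_{i,i+1}=\emptyset$, so $X_0,\dots,X_i,F_i$ do not vanish on $Z_i$. By transversality and Euler's identity, $\Delta_i\neq0$ on $Z_i$. A nonzero minor of an invertible matrix stays nonzero when it is bordered by a general combination of rows and a general combination of columns. This proves (2). Statement (3) holds because $F_0,F_1$ are coprime and $E_1$ is a general line.

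The first assertions of (4) follow from (1). The fiber of $\sa$ through $z^*$ is cut out by the hyperplane of $E_j$ spanned by $E_{j-2}$ and $z^*$. With $S$ and $Z_j$ fixed, this is a general hyperplane through $z^*$. It is transversal to $S$ at $z^*$ and misses the other points of $Z_j$. As $\deg\sa=e_{j-1}\geq2$, the point $z'$ exists.
\end{proof}

The next lemma will produce a pole of a multiplier.

\begin{lemm}\label{lemm_pole}
Let $2\leq r\leq d$. There is $z^*\in E_1(\kappa)$ such that $\Delta_{r-1}(z^*)=0$, $F_1(z^*)\neq0$, and $X_1\Delta_r$ has no zero on $\varphi^{-1}(\varphi(z^*))$.
\end{lemm}
\begin{proof}
We regard $f$ as fixed and choose the flags successively in general position.

The image of a general line is not a line. Otherwise, for a general point $q$, the lines through $q$ would be sent to the lines through $f(q)$ by the differential of $f$. The ratio of two general linear forms vanishing at $f(q)$ would then pull back to a ratio of linear forms. But it pulls back to a ratio of coprime forms of degree $\delta\geq2$.

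Fix general $E_0\subset E_1\subset E_{r-1}$. Let $\Sigma\subset E_1$ be the finite set consisting of $E_0$ and the points where $f$ is not \'etale. For $z\in E_1\setminus\Sigma$, let $T_z$ be the $(r-1)$-plane through $f(z)$ which is the image of $E_{r-1}$ under the differential. Then $\Delta_{r-1}(z)=0$ if and only if $T_z$ meets $E^r$.

The map $z\mapsto T_z$ is not constant. If it were, it would be constant on $E_{r-1}$, since $E_1$ is a general line there, and so $f(E_{r-1})\subset T_z$. Intersecting over the general choices of $E_{r-1}\supset E_1$, we would find that $f(E_1)$ is a line. The Schubert divisor of planes meeting $E^r$ is ample, and for general $E^r$ it avoids any given finite set. Hence $\Delta_{r-1}$ has a zero $z^*\in E_1\setminus\Sigma$, and $z^*$ lies outside any finite set prescribed before choosing $E^r$.

Let $z'\in\Sigma$. In characteristic zero, $f(z')$ lies on the tangent line to $f(E_1)$ at $f(z)$ for only finitely many $z$. For any other $z\in E_1\setminus\Sigma$, the conditions ``$E^r$ meets $T_z$'' and ``$E^2$ meets the line through $f(z)$ and $f(z')$'' define distinct prime divisors in the flag variety. Since $z$ moves in a curve, a general flag satisfies both for no such $z$. Thus $\varphi(z^*)\neq\varphi(z')$. So the fiber $\Phi=\varphi^{-1}(\varphi(z^*))$ avoids $\Sigma$, and in particular $X_1\neq0$ on $\Phi$.

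The condition $\dim(T_z\cap E^r)\geq1$ has codimension at least $2$ for each $z$. Therefore, at each point of $\Phi$, the Jacobian matrix is invertible and its leading $r\times r$ block has corank at most $1$. Bordering this block by a general column and a general row makes it invertible and does not change $\Phi$. Hence $\Delta_r\neq0$ on $\Phi$. Finally, $F_1$ is a general member of the pencil $\langle F_0,F_1\rangle$, and $z^*$ does not depend on the choice of this member. So $F_1(z^*)\neq0$.
\end{proof}

\section{Degenerations of generic twists}\label{Sec_deg}

\subsection{Curves of absolute values}
We call an absolute value $w$ on $K$ \emph{monomial} if it is trivial on $k(P,Q)$ and the numbers $|\eps_1|,\dots,|\eps_d|$ are less than $1$ and multiplicatively independent. Such absolute values exist.

Suppose that $k(P,Q,\eps)=K_0(t)$ with $t$ transcendental over $K_0$. Let $\Omega$ be the completed algebraic closure of $(K_0,w)$. Then $w$ lifts to a point of the Berkovich analytification $C^\an$ of a component $C$ over $\Omega$ of the curve attached to $K/K_0$. We refer to \cite{Ber,Thu} for such curves and their potential theory.

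Points of type 2 or 3 will be called \emph{ordinary}. Each of them induces an absolute value on $K$. The ordinary points of a connected open set form a path-connected set, and an analytic function on a connected affinoid domain which vanishes at an ordinary point is zero. The directions at a point of type 2 correspond to the closed points of its residue curve. A \emph{Gauss point} of $C^\an$ is a point above the Gauss point of the $t$-line. We use two choices of $t$.

\smallskip
\noindent\emph{The $j$-th wall curve.} Here $t=\eps_j$ and $K_0=k(P,Q,(\eps_i)_{i\neq j})$. The residue field of $\Omega$ is $\kappa$. We put $F'=F$.

\smallskip
\noindent\emph{The shear curve.} Here $t=Q_{01}/Q_{11}$. Let $Q'$ be obtained from $Q$ by subtracting $t$ times row $1$ from row $0$, and let $K_0=k(P,Q',\eps)$. Put $F'=Q'\circ f\circ P$, so that $F_0=F_0'+tF_1$ and
\begin{equation}\label{eq_shear}
g=\diag(N_t,s_2,\dots,s_d)\circ F',\qquad N_t=\begin{pmatrix}1&t\\0&\eps_1\end{pmatrix}.
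\end{equation}
The varieties $Z_{i,j}$ with $j\geq2$ and the minors $\Delta_r$ with $r\geq1$ are the same for $F$ and $F'$. The lift of $w$ is a Gauss point, and all Gauss points induce monomial absolute values.

\smallskip
In both cases $F'$ is defined over a trivially valued subfield of $\Omega$.

\subsection{Levels}
We use maximum norms, and a bar denotes reduction. The \emph{level} of a point $y$ of $\PP^d$ over a valued field is the least $i$ with $\bar y\in E_i$. Having level at most $i$ is an open condition on $C^\an$.

We say that $i$ is \emph{hyperbolic} at $\xi\in C^\an$ if, up to a scalar,
\[
g=\diag(N,1,N')\circ F',\qquad \|N^{-1}\|_\xi<1,\quad\|N'\|_\xi<1,
\]
where $N$ has size $i$. On a wall curve, this holds if $|\eps_a|\leq1$ for all $a$, with strict inequality for $a\in\{i,i+1\}$. On the shear curve we use the notion only for $i\geq2$, and then it holds whenever $|t\eps_2|<1$.

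\begin{lemm}\label{lemm_persist}
Let $i$ be hyperbolic at an ordinary point $\xi$.
\begin{enumerate}
\item If $x_{n+1}$ has level $i$ at $\xi$, then $x_n$ has level at least $i$. In case of equality, $\bar x_n\in Z_i$.
\item If $x_n$ has level $i$ at $\xi$ for all $n\geq m$, then $\xi$ has a neighborhood on which all the reductions $\bar x_n$, $n\geq m$, are constant.
\end{enumerate}
\end{lemm}
\begin{proof}
(1) As $\|N^{-1}\|<1$, the point $F'(x_n)$ reduces into $E^i$. If $x_n$ has level $i'$, its lift to $\Gamma$ reduces into $Z_{i',i}$. Now apply Lemma \ref{lemm_position}(1).

(2) Put $z_n=\bar x_n\in Z_i$, and consider
\[
u=(X_a/X_i)_{a<i},\qquad v=(X_a/X_i)_{a>i},\qquad y=(F'_a/F'_i)_{a<i}.
\]
By transversality, $(y,v)$ is a system of local parameters at each $z\in Z_i$. On the residue ball of $z$, we thus have $u=\Phi_z(y,v)$ and $(F'_a/F'_i)_{a>i}=\Psi_z(y,v)$, for power series with coefficients of absolute value at most $1$. The orbits which visit the balls of $z_m,z_{m+1},\dots$ are the solutions of
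\begin{equation}\label{eq_shadow}
y_n=N^{-1}\Phi_{z_{n+1}}(y_{n+1},v_{n+1}),\qquad v_{n+1}=N'\Psi_{z_n}(y_n,v_n)\qquad(n\geq m).
\end{equation}

Choose a connected affinoid neighborhood $W$ of $\xi$ and $\theta<1$ such that, on $W$, the point $x_m$ stays in the ball of $z_m$ and $\|N^{-1}\|,\|N'\|,\|v(x_m)\|\leq\theta$. Prescribe $v_m=v(x_m)$. The right side of \eqref{eq_shadow} is a $\theta$-contraction on sequences of norm at most $\theta$. This is true both over $\mathcal O(W)$ and over the completed residue field of $\xi$. The unique solution over $\mathcal O(W)$ therefore agrees at $\xi$ with the orbit of $x_m$. The analytic function $y_m-y(x_m)$ vanishes at the ordinary point $\xi$, and hence on $W$. So the solution is the orbit of $x_m$ on all of $W$.
\end{proof}

If all $|\eps_a|<1$ at an ordinary point of a wall curve, for instance at a monomial absolute value, then the level of $x_n$ is nonincreasing in $n$. Its final value $i$ is the \emph{eventual level} of $x$. The sequence of points $\bar x_n\in Z_i$, considered up to finitely many terms, is the \emph{itinerary} of $x$. By Lemma \ref{lemm_persist}, both are locally constant.

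\subsection{Periodic points}
We write $\dist(y,p)=\|\tilde y\wedge\tilde p\|/(\|\tilde y\|\|\tilde p\|)$, where tildes denote homogeneous lifts. For a point $p$ of period $\ell$, we put $p_n=g^n(p)$. The eigenvalues of the differential of $g^\ell$ at $p$ are its \emph{multipliers}.

\begin{lemm}\label{lemm_periodic}
Let $i\in\{0,1\}$.
\begin{enumerate}
\item Let $p$ have period $\ell$ and level $i$ over a valued extension of $K$ inducing a monomial absolute value. Its multipliers satisfy $|\mu_1|>\dots>|\mu_d|>0$. If $i=1$, then $|\mu_1|=|\eps_1|^{-\ell}$. For $r>i$, the element $\mu_r(s_i/s_r)^\ell$ is a unit with reduction
\[
\prod_{n=0}^{\ell-1}\psi_r(\bar p_n),\qquad\text{where }\psi_r=\frac{X_i\Delta_r}{F_i\Delta_{r-1}}.
\]
\item Suppose that $x$ has eventual level $i$ and an eventually periodic itinerary at a monomial absolute value. After a finite extension of $K$, there is a periodic point $p\in\PP^d(K)$ of level $i$ such that $\dist(x_n,p_n)\to0$ exponentially fast.
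\end{enumerate}
\end{lemm}
\begin{proof}
(1) In the chart $X_i=1$, the differential of $g$ at $p_n$ is $\diag(s_a/s_i)_{a\neq i}\,J_n$. Here $J_n$ is integral and reduces to the affine Jacobian matrix of $F$ at $\bar p_n\in Z_i$. By Euler's identity, the leading $r\times r$ minor of this reduction is
\[
m_r(\bar p_n)=\bigl(\Delta_r/\delta F_i^{r+1}\bigr)(\bar p_n)\neq0\qquad(r\geq i).
\]
Let $c_r$ be the product of the first $r$ entries of the diagonal factor. It is the unique largest entry of the $r$-th exterior power of that factor. So the $r$-th elementary symmetric function of the multipliers is $c_r^\ell$ times a unit with reduction $\prod_nm_r(\bar p_n)$. The assertion follows from the Newton polygon.

(2) Solve \eqref{eq_shadow} with indices modulo the period of the itinerary, by the same contraction argument. This gives a periodic point $p$ over a complete extension of $K$. By (1) it is an isolated periodic point, so it is algebraic over $K$. Let $a_n\leq1$ be the distance between $x_n$ and $p_n$ in the coordinates $(y,v)$. For a suitable $m$, \eqref{eq_shadow} gives $a_n\leq\theta\max\{a_{n-1},a_{n+1}\}$ for all $n>m$. Hence $a_n\leq\theta^{n-m}$.
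\end{proof}

\subsection{Walls}
Let $w$ be monomial, and let $\xi$ be its lift to the $j$-th wall curve. In the $\eps_j$-line, consider the segment of discs centered at $0$ with radii from $|\eps_j|_w$ to $1$. Lift it to a segment $[\xi,\xi_0]$ in $C^\an$. We call the Gauss point $\xi_0$ a \emph{$j$-th wall} of $w$. We denote its residue curve by $\cC$, and the reduction of $\eps_j$ by $\tau\in\kappa(\cC)$.

\begin{lemm}\label{lemm_wall}
Suppose that $x$ has eventual level $j\geq1$ at $w$. Then its eventual level and itinerary are constant on $[\xi,\xi_0)$. At $\xi_0$, for all large $n$, the point $x_n$ has level $j-1$ or $j$, and its lift to $\Gamma$ reduces into $Z_{j,j-1}$.
\end{lemm}
\begin{proof}
The first assertion follows from local constancy. At $\xi_0$, every $i\notin\{j-1,j\}$ is hyperbolic. If $x_{n+1}$ has level $j-1$ or $j$ there, then $F(x_n)$ reduces into $E^{j-1}$, so $x_n$ has level at least $j-1$. The sequence of levels is therefore nonincreasing once $j-1$ and $j$ are identified. If it ended with a value $i\notin\{j-1,j\}$, Lemma \ref{lemm_persist}(2) would give eventual level $i$ near $\xi_0$. This contradicts the first assertion.
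\end{proof}

For $j=1$, identify $E_1$ with $\PP^1$ by $X_1/X_0$. For large $n$, the reductions $\zeta_n\in\PP^1(\kappa(\cC))$ of $x_n$ at $\xi_0$ satisfy
\begin{equation}\label{eq_line}
\zeta_{n+1}=\tau\varphi(\zeta_n).
\end{equation}
The map $\tau\varphi$ is not isotrivial. Indeed, Lemma \ref{lemm_position}(2) shows that $\varphi(0)\neq\infty$ and $\varphi'(0)\neq0$. So for small $\tau$ there is a fixed point with multiplier $\tau\varphi'(0)+O(\tau^2)$, which is not constant.

\begin{lemm}\label{lemm_first}
Suppose that $x$ has eventual level $1$ at $w$. If $(\zeta_n)$ is eventually periodic, so is the itinerary of $x$.
\end{lemm}
\begin{proof}
Take $m$ large. On an open subsegment $J$ ending at $\xi_0$, the point $x_m$ has level at most $1$. The eventual level on $J$ is $1$, so every $x_n$ with $n\geq m$ has level exactly $1$ there. Its reduction lies in $Z_1$ and is constant on $J$. It thus equals $\zeta_n(b)$, where $b\in\cC$ is the direction of $J$.
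\end{proof}

\section{Descent of the level}\label{Sec_descent}

Fix $2\leq j\leq d$, and let $S,\sa,\sbb$ be as in Lemma \ref{lemm_position}(4). Let $L$ be a finite extension of $k(P,Q)(\tau)$, with $\tau$ an indeterminate. We study sequences $z_n\in S(L)$, $n\geq0$, such that
\begin{equation}\label{eq_corr}
\sa(z_{n+1})=\tau/\sbb(z_n)\quad\text{in }\PP^1(L).
\end{equation}
As $\deg\sa\geq2$, this is a multivalued correspondence, and it is very restrictive for a whole orbit to be rational over one field.

\begin{lemm}\label{lemm_finite}
The set $\{z_n\mid n\geq0\}$ is finite.
\end{lemm}
\begin{proof}
Write $a=e_{j-1}\geq2$ and $b=e_j$ for the degrees of $\sa$ and $\sbb$. If $b=1$, then $(\sbb(z_n))$ is a backward orbit in $\PP^1(L)$ of the map $(\tau/\sa)\circ\sbb^{-1}$, which has degree $a$. Its Moriwaki heights are bounded, and the Northcott property \cite{Mor} applies.

Suppose that $b\geq2$. Put $S_1=S$ and $\gamma_1=\tau/\sbb$. Let $S_{l+1}$ be the fiber product of $\gamma_l:S_l\to\PP^1$ and $\sa:S\to\PP^1$. Let $\gamma_{l+1}$ be the composition of its projection to the last factor with $\gamma_1$. Thus $\deg\gamma_l=b^l$, and $(z_n,z_{n+1},z_{n+2})\in S_3(L)$.

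Use a $\tau$-adic absolute value, trivial on $\kappa$. Since $0$ is a regular value of $\sa$ and $\sbb$, the branch values of $\sa$ lie outside the open unit disc, and those of $\gamma_1$ lie inside it. The last projection $S_2\to S$ is therefore branched only over points with $|\sa|<1$. These reduce into $Z_{j-1}$, which is disjoint from $Z_j$, so they satisfy $|\gamma_1|<1$. Hence the branch values of $\gamma_2$ also lie in the open unit disc.

The fiber product of two irreducible covers of $\PP^1$ with disjoint branch loci is smooth and irreducible. Thus $S_2$ and $S_3$ are smooth and geometrically irreducible. The ramification divisor of $\sa$ has degree at least $2a-2$, so the Riemann--Hurwitz formula for $S_3\to S_2$ gives
\[
2\,\mathrm{genus}(S_3)-2\geq-2a+(2a-2)b^2\geq6a-8>0.
\]
A curve of genus at least $2$ has finitely many points over a finitely generated field of characteristic zero \cite{Fal}. So $S_3(L)$ is finite.
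\end{proof}

\begin{lemm}\label{lemm_nested}
There are an index $n$ and an extension to $L$ of the $\tau$-adic absolute value of $k(P,Q)(\tau)$ such that $|\sa(z_n)|<1$.
\end{lemm}
\begin{proof}
Suppose not. At each such extension, \eqref{eq_corr} gives $|\sbb(z_n)|<1$ for all $n$. So $z_n$ reduces into $Z_j$, and $|\sa(z_n)|=1$ by Lemma \ref{lemm_position}(2).

Put $t=P_{0,j-1}/P_{0,j}$, and let $P'$ be obtained from $P$ by subtracting $t$ times column $j$ from column $j-1$. Then $k(P,Q)=k(P',Q)(t)$. The curve $S$ and the functions $\sbb$ and $\sa'=\sa+t$ are defined over $k(P',Q)$. Let $C$ be a component of the curve attached to $L/k(P',Q)(\tau)$, over the $\tau$-adically completed algebraic closure. Each $z_n$ defines a morphism $C^\an\to S^\an$. The Gauss points of $C^\an$ induce absolute values of the kind considered above. The curve $S^\an$ is the union of one point $\eta$ and the open residue discs $D(z)$.

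Fix a Gauss point $\xi$. Choose $z^*\in Z_j$ such that $z_n(\xi)\in D(z^*)$ for infinitely many $n$, and fix such an $n$ larger than the cardinality of $\{z_l\}$. Put $t^*=\sa'(z^*)$. By Lemma \ref{lemm_position}(4), there is $z'\notin Z_j$ with $\sa'(z')=t^*$.

Call a connected open set $W\subset\{|t-t^*|<1\}$ \emph{$l$-good} if $|\sa(z_l)|=1$ on $\partial W$ and $|\sa(z_l)|<1$ somewhere in $W$. At $\xi$, the function $\sa(z_n)$ reduces to $t^*-t$. So any component $W_n$ of $\{|t-t^*|<1\}$ adjacent to $\xi$ is $n$-good.

We claim that an $l$-good set $W$, with $l\geq1$, contains the closure of an $(l-1)$-good component of $z_{l-1}^{-1}(D(z'))$. By the maximum principle, $\sa(z_l)$ has a zero in $W$. By \eqref{eq_corr}, the function $\sbb(z_{l-1})$ has a pole in $W$ and absolute value $|\tau|$ on $\partial W$. In particular $z_{l-1}$ is nonconstant, and hence open. The set
\[
S^\circ=\{|\sbb|\geq1\}=S^\an\setminus\bigcup_{z\in Z_j}D(z)
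\]
is connected and does not meet $z_{l-1}(\partial W)$. So $z_{l-1}(W)\cap S^\circ$ is nonempty, open and closed in $S^\circ$, and therefore equals $S^\circ$.

Choose a component $W'$ of $z_{l-1}^{-1}(D(z'))$ meeting $W$. Its closure maps into $S^\circ$, so it misses $\partial W$ and lies in $W$. Its boundary maps to $\eta$. From
\[
\sa(z_{l-1})=\bigl(\sa'(z_{l-1})-t^*\bigr)-(t-t^*)
\]
we see that $|\sa(z_{l-1})|$ is less than $1$ on $W'$ and equal to $1$ on $\partial W'$. This proves the claim.

We obtain components $W_l$ of $z_l^{-1}(D(z'))$, for $0\leq l<n$, with $\overline{W_l}\subset W_{l+1}$. By the choice of $n$, we have $z_l=z_{l'}$ for some $l<l'<n$. Then $W_l$ and $W_{l'}$ are nested components of the same set, so they are equal. Hence $W_l$ is a nonempty proper subset of $C^\an$ which is open and closed. This is absurd.
\end{proof}

\begin{theo}\label{theo_descent}
There is a monomial absolute value on $K$ at which $x$ has eventual level at most $1$.
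\end{theo}
\begin{proof}
Choose $w$ for which the eventual level $j$ is minimal, and suppose that $j\geq2$. Let $\xi_0$ be a $j$-th wall of $w$. The residue field $L$ of $K$ at $\xi_0$ is finite over $k(P,Q)(\tau)$. After replacing $x$ by an iterate, Lemma \ref{lemm_wall} shows that the $x_n$ reduce to points $z_n\in S(L)$. The equation $x_{n+1}=DF(x_n)$ reduces to \eqref{eq_corr}.

By Lemma \ref{lemm_nested}, there are an index $n$ and a point $b\in\cC$ above $\tau=0$ at which $\sa(z_n)$ vanishes. On a short segment issuing from $\xi_0$ in the direction $b$, we have $|\eps_j|<1$, and $x_n$ has level at most $j-1$. The values of $|\eps_j|$ on this segment fill an interval, so one of its points induces a monomial absolute value. This contradicts the minimality of $j$.
\end{proof}

\section{Arithmetic degrees and the Kawaguchi--Silverman conjecture}\label{Sec_KSC}

\subsection{Convergence along the shear curve}
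In this subsection we assume that $h(x_n)=o(\delta^n)$. We also assume that, at a monomial absolute value $w$, we have $\dist(x_n,p_n)\to0$ exponentially fast, where $p\in\PP^d(K)$ has period $\ell$ and level at most $1$. We enlarge $K$ so that it contains the multipliers of $p$.

Let $C$ be the shear curve of $w$. Fix $R>1$ with $R|\eps_2|<1$, and let $U$ be the component of $\{|t|<R\}$ containing the lift of $w$. Every $i\geq2$ is hyperbolic on $U$. Write $\cN$ for the set of points of level at most $1$, and $\tilde g$ for the homogeneous lift \eqref{eq_shear}. By Lemma \ref{lemm_position}(3), at all points of $U$ we have
\begin{equation}\label{eq_green}
R^{-1}|\eps_1|\,\|\tilde y\|^\delta\leq\|\tilde g(\tilde y)\|\leq R\,\|\tilde y\|^\delta\qquad(y\in\cN).
\end{equation}
The lower bound already holds for the first two coordinates, while the others are at most $|s_2|\|\tilde y\|^\delta$. So $g$ is defined on $\cN$, and $g(\cN)\subset\cN$.

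\begin{lemm}\label{lemm_propagate}
The multipliers of $p$ are analytic on $U$. Each ordinary point of $U$ has a neighborhood on which $\dist(x_n,p_n)\to0$ uniformly and exponentially fast.
\end{lemm}
\begin{proof}
Consider the set of ordinary points of $U$ at which some $x_n$ lies in $\cN$. It is open and nonempty. Its complement is open by Lemma \ref{lemm_persist}, so it contains all ordinary points. The same argument applies to $p$, and shows that $p_n\in\cN$ at ordinary points. This extends to points of type 1, near which reductions are constant. Thus $g$ is defined along the cycle at each such point of $U$. The coefficients of the characteristic polynomial have no poles on $U$, and neither do its roots.

Given an ordinary point of $U$, choose a connected open neighborhood $W$ and an index $m$ such that $x_m\in\cN$ on $W$. Shrink $W$ so that $x_m$ and the $p_n$ have bounded analytic lifts with one coordinate equal to $1$. Put $\tilde x_n=\tilde g^{n-m}(\tilde x_m)$. By \eqref{eq_green}, there is a function $G$ on $W$ with
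\[
\log\|\tilde x_n\|=\delta^nG+O(1),
\]
uniformly in $n$. The Laplacian of $\log\|\tilde x_n\|$ on $W$ is the restriction of a positive measure on $C^\an$ of total mass $\deg_Cx_n$. This mass is $o(\delta^n)$ by Lemma \ref{lemm_height}, so $G$ is harmonic. The functions
\[
v_n=\log\|\tilde x_n\wedge\tilde p_n\|-\delta^nG=\log\dist(x_n,p_n)+O(1)
\]
are therefore subharmonic or identically $-\infty$, and they are uniformly bounded above.

Let $\xi\in W$ be ordinary and let $W'\subset W$ be compact. There is $c>0$ such that every subharmonic function $v\leq0$ on $W$ satisfies $v\leq c\,v(\xi)$ on $W'$. To see this, take a relatively compact subdomain containing $\xi$ and $W'$ whose boundary is a finite set of ordinary points, and compare $v$ with the function which is $v(\xi)$ at $\xi$, zero on the boundary, and harmonic elsewhere.

Consequently, exponential convergence at one ordinary point of $W$ implies locally uniform exponential convergence on $W$. It holds at the lift of $w$, and the lemma follows by connectedness.
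\end{proof}

\begin{lemm}\label{lemm_multiplier}
If the orbit of $x$ is infinite, then some multiplier $\mu\in K$ of $p$ satisfies $|\mu|<1$ at every Gauss point of $U$.
\end{lemm}
\begin{proof}
Join the Gauss points of $U$ by a finite connected graph $\mathcal G\subset U$ consisting of ordinary points. Choose affine coordinates over $K$ centered at $p$. Let $M$ be the differential of $g^\ell$ at $p$, and let $y_n$ be the coordinate vector of $x_{n\ell}$ for large $n$. By Lemma \ref{lemm_propagate} and compactness, there is $\theta<1$ such that $\|y_n\|=O(\theta^n)$ near $\mathcal G$. Choose $N$ so large that $\theta^{N+1}<\|M^{-1}\|^{-1}$ on $\mathcal G$. In particular, $\theta^{N+1}<|\mu|$ there for every multiplier $\mu$.

Let $T$ be the operator of composition with $g^\ell$, truncated at order $N$, on the space of polynomials over $K$ of degree at most $N$ without constant term. For a multiplier $\mu$, let $H_\mu$ be the generalized $\mu$-eigenspace of $T$. The following estimates hold uniformly on a small connected affinoid neighborhood of any point of $\mathcal G$:
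\[
q(y_{n+1})=(Tq)(y_n)+O\bigl(\|q\|\,\|y_n\|^{N+1}\bigr),\qquad \|T^{\pm n}|_{H_\mu}\|=O(|\mu|^{\pm n}).
\]
For $q\in H_\mu$, the sequence $(T^{-n}q)(y_n)$ therefore converges to an analytic function $c(q)$, and
\begin{equation}\label{eq_coeff}
(T^{-n}q)(y_n)=c(q)+O\bigl(\|q\|\,|\mu|^{-n}\theta^{(N+1)n}\bigr).
\end{equation}
By the identity principle, $c(q)$ vanishes at all points of $\mathcal G$ or at none.

Suppose that $c(q)$ vanishes for all $\mu$ and all $q\in H_\mu$. Applying \eqref{eq_coeff} to $T^nq$ gives $q(y_n)=O(\theta^{(N+1)n})$. The linear parts of the elements of the $H_\mu$ span all linear forms. Hence $\|y_n\|=O(\|y_n\|^2+\theta^{(N+1)n})$, and so $\|y_n\|=O(\theta^{(N+1)n})$. But $\|y_{n+1}\|\geq\|M^{-1}\|^{-1}\|y_n\|$ for large $n$. It follows that $y_n=0$ for large $n$, contrary to the hypothesis.

So there are $\mu$ and $q\in H_\mu$ such that $c(q)$ vanishes nowhere on $\mathcal G$. Since $(T^{-n}q)(y_n)=O(|\mu|^{-n}\theta^n)$, we get $|\mu|\leq\theta$ on $\mathcal G$.
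\end{proof}

\subsection{Positivity of the canonical height}

\begin{theo}\label{theo_KSC}
We have $\lambda_1(g)=\delta$. The limit $\widehat h_g(x)$ exists, and it vanishes if and only if $x$ is preperiodic.
\end{theo}
\begin{proof}
The estimate \eqref{eq_green} and the invariance of $\cN$ hold at every monomial absolute value, independently of $x$. They show that the coordinates of $\tilde g^n$ have no common zero on the line $E_1$. Thus $\deg g^n=\delta^n$.

The triangle inequality for the naive height gives $h(g(y))\leq\delta h(y)+c$ wherever $g$ is defined. The sequence $\delta^{-n}(h(x_n)+c/(\delta-1))$ is therefore nonincreasing. So the limit exists and is nonnegative. It is zero for preperiodic points.

Suppose that $\widehat h_g(x)=0$ and that the orbit is infinite. Take $w$ as in Theorem \ref{theo_descent}.

\textbf{Step 1:} The itinerary at $w$ is eventually periodic. If the eventual level is $0$, this is clear because $Z_0$ is a single point. If it is $1$, consider the sequence \eqref{eq_line} at a first wall of $w$. The degree of $\zeta_n$ on the residue curve is at most the degree of $x_n$ on the wall curve, which is $o(\delta^n)$ by Lemma \ref{lemm_height}. So $\zeta_n$ has canonical height zero for $\tau\varphi$. For a non-isotrivial map of degree at least $2$ over a function field, points of canonical height zero are preperiodic \cite{Bak}. Now apply Lemma \ref{lemm_first}.

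\textbf{Step 2:} By Lemma \ref{lemm_periodic}(2), we are in the situation of the previous subsection. Let $\mu$ be given by Lemma \ref{lemm_multiplier}. It is analytic on the affinoid $U\cap\{|t|\leq1\}$, so its absolute value there attains its maximum at a Gauss point $\xi$. Let $i\in\{0,1\}$ be the level of $p$ at $\xi$. As $|\mu|_\xi<1$, we have $\mu=\mu_r$ for some $r>i$, in the numbering of Lemma \ref{lemm_periodic}(1) at $\xi$. Consider the function
\[
\psi=\prod_{n=0}^{\ell-1}\psi_r(\bar p_n)
\]
on the residue curve of $\xi$. It is the reduction of a constant multiple of $\mu$. By maximality, $\psi$ has no pole at which $t$ is finite.

\textbf{Step 3:} We exhibit such a pole. If $i=0$, then $\bar p_n=E_0$ for all $n$. The values $\Delta_1(E_0),\dots,\Delta_d(E_0)$ are nonzero and independent of $t$, while
\[
\Delta_0(E_0)/\delta=F_0(E_0)=F'_0(E_0)+tF_1(E_0).
\]
Since $F_1(E_0)\neq0$ by genericity, $\psi$ has a pole above $t=-F_0'(E_0)/F_1(E_0)$.

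If $i=1$, then $r\geq2$, and each $\bar p_n$ is a morphism from the residue curve to $E_1$ with $(-F_0'/F_1)(\bar p_n)=t$. In particular $\bar p_0$ is surjective. Take $z^*$ as in Lemma \ref{lemm_pole}. It does not depend on $t$, being a zero of $\Delta_{r-1}|_{E_1}$. Choose $b$ with $\bar p_0(b)=z^*$. Then $t(b)$ is finite, because $F_1(z^*)\neq0$. The functions $\varphi$ and $F_0'/F_1$ have the same fibers, so all $\bar p_n(b)$ lie in $\varphi^{-1}(\varphi(z^*))$. The function $\psi_r$ has no zero on this fiber and has a pole at $z^*$. Hence $\psi$ has a pole at $b$, which contradicts Step 2.
\end{proof}

\section{The dynamical Mordell--Lang conjecture}\label{Sec_DML}

We look for an absolute value at which the orbit stays in a linearization domain. The following lemma is a variant of the method of \cite{GT}.

\begin{lemm}\label{lemm_SML}
Let $G$ be an analytic germ fixing the origin of $d$-space over a complete non-archimedean field of residue characteristic $0$. Suppose that its linear part is invertible and equal to $\mu=\diag(\mu_1,\dots,\mu_d)$, and that
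\begin{equation}\label{eq_nonres}
|\mu_1^{a_1}\cdots\mu_d^{a_d}-1|\geq1\qquad\text{for all }a\in\Z^d\setminus\{0\}.
\end{equation}
There is $\eta>0$ with the following property. If an orbit $(y_n)$ stays in the ball of radius $\eta$ and $q$ is a polynomial, then $q(y_n)=0$ for all $n$ or for finitely many $n$. If the coefficients of $G$ of each degree $e$ are bounded by $B^e$, then $\eta$ depends only on $B$ and the $|\mu_r|$.
\end{lemm}
\begin{proof}
Rescale the coordinates so that all nonlinear coefficients have absolute value at most $\min_r|\mu_r|$. By \eqref{eq_nonres}, we have $|\mu^\beta-\mu_r|\geq|\mu_r|$ for every multi-index $\beta$ of degree at least $2$. So the equation $G\circ\Psi=\Psi\circ\mu$ has a solution $\Psi$ tangent to the identity with integral coefficients. It is an isometric automorphism of the open unit ball.

For small $\eta$, we get $y_n=\Psi(\mu^nu)$, where $\|u\|<1$ and $u_r=0$ whenever $|\mu_r|>1$. Thus
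\[
q(y_n)=\sum_\beta c_\beta\,\mu^{n\beta},\qquad c_\beta\to0,
\]
and only indices $r$ with $|\mu_r|\leq1$ occur. Suppose that some $c_\beta$ is nonzero. Among the $\beta$ with $c_\beta\neq0$, keep those with $|\mu^\beta|$ maximal, and among these keep the finitely many with $|c_\beta|$ maximal. Divide $q(y_n)$ by one of the corresponding terms. For large $n$, the quotient reduces to a finite sum $\sum_l\gamma_l\omega_l^n$ with nonzero $\gamma_l$ and $\omega_l$. By \eqref{eq_nonres}, no ratio $\omega_l/\omega_{l'}$ with $l\neq l'$ is a root of unity. By the Skolem--Mahler--Lech theorem, this sum vanishes for only finitely many $n$.
\end{proof}

\begin{theo}\label{theo_DML}
The set $\{n\geq0\mid x_n\in V\}$ is the union of a finite set and finitely many arithmetic progressions.
\end{theo}
\begin{proof}
It suffices to find a periodic point $p$ and an absolute value such that Lemma \ref{lemm_SML} applies to $G=g^\ell$ at $p$ and to a tail of $(x_{n\ell})$. Indeed, one then applies it to the polynomials $q\circ\tilde g^c$, where $0\leq c<\ell$ and $q$ runs over equations of $V$.

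Take $w$ as in Theorem \ref{theo_descent}. If the itinerary is eventually periodic, then Lemma \ref{lemm_periodic} gives a cycle which attracts the orbit. The absolute values of its multipliers are multiplicatively independent, so we are done. Otherwise the eventual level is $1$, and the sequence $(\zeta_n)_{n\geq m}$ at a first wall $\xi_0$ is not eventually periodic, by Lemma \ref{lemm_first}.

\textbf{Step 1:} We choose the cycle. Embed $\kappa$ in $\C$. By \cite[Theorem 1.1]{DeM}, if the iterates of a marked point in a non-isotrivial algebraic family form a normal family, then the point is preperiodic. So $(\zeta_n)$ fails to be normal at some parameter with $\tau\neq0,\infty$. The locus of non-normality has no isolated points, as it is the support of a measure with continuous potentials.

Follow a repelling cycle of period $\ell\geq3$ near such a parameter. By Montel's theorem, there are infinitely many nearby $b$ for which some $\zeta_n(b)$ lies on this cycle. These $b$ are defined over $\kappa$, because no $\zeta_n$ lies on the cycle identically. The multiplier $\nu(b)$ of the cycle is neither zero nor a root of unity.

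The cycle is defined over a finite extension of $\kappa(\cC)$. At its points, the differential of the reduction of $g^\ell$ has eigenvalues $\nu,0,\dots,0$, and $\nu\neq1$. By Hensel's lemma, the cycle lifts to a cycle $(p_n)$ of $g$, which is isolated and hence algebraic over $K$. Enlarge $K$ so that $p$ and its multipliers are defined over it, and lift $\xi_0$ and the points $b$ accordingly. Apply Lemma \ref{lemm_periodic}(1) at monomial absolute values tending to $\xi_0$. We find that, at $\xi_0$,
\[
|\mu_1|=1,\qquad\bar\mu_1=\nu,\qquad|\mu_r|=|s_r|^\ell\quad(r\geq2).
\]

\textbf{Step 2:} We choose a disc of parameters. For all but finitely many $b$, the direction $b$ is an open disc $\mathbb D$ on which a prescribed finite set of nonzero elements of $K$ has no zeros or poles. We include $\eps_1$, the multipliers, the nonzero coordinates of $x_m$ and the $p_n$, and the nonzero coefficients of a diagonalizing change of coordinates at $p$, of its inverse, and of the rational map $g^\ell$ in the new coordinates. Fix such a $b$ among those of Step 1.

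Then \eqref{eq_nonres} holds on $\mathbb D$, and the radius $\eta$ in Lemma \ref{lemm_SML} can be chosen uniformly on $\mathbb D$. For all $n\geq m$, the point $x_n$ reduces to $\zeta_n(b)$ throughout $\mathbb D$. After increasing $m$ and renumbering the cycle, we may assume that $\zeta_n(b)=\bar p_n(b)$ for all $n\geq m$.

\textbf{Step 3:} We bring the orbit close to the cycle. For each $n$, choose a chart $X_0=1$ or $X_1=1$ containing $\bar p_n(b)$. Write $x_n-p_n=(u_n,v_n)$, where $u_n$ is the coordinate along $E_1$. At any point of $\mathbb D$, the vector $(u_{n+1},v_{n+1})$ is given by power series in $(u_n,v_n)$ with integral coefficients and no constant term. The coefficients of $v_{n+1}$ have absolute value at most $|s_2|<1$. The coefficient of $u_n$ in $u_{n+1}$ is a unit, since $\nu(b)\neq0$. Hence $\|(u_n,v_n)\|$ is nonincreasing, and
\[
|u_n|>\|v_n\|\quad\Longrightarrow\quad|u_{n+1}|=|u_n|>\|v_{n+1}\|.
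\]

The function $u_n$ has absolute value less than $1$ on $\mathbb D$. It has absolute value $1$ at $\xi_0$, because $\zeta_n\neq\bar p_n$. So it has a zero in $\mathbb D$. At this zero, the implication above forces $|u_l|\leq\|v_l\|$ for all $m\leq l\leq n$. It follows that $\|(u_n,v_n)\|\leq|s_2|^{n-m}$ there.

Take $n$ large, and choose an ordinary point of $\mathbb D$ close to this zero. It induces an absolute value on $K$ for which a tail of $(x_{l\ell})_l$ stays in the ball of radius $\eta$ around $p$. Lemma \ref{lemm_SML} now applies.
\end{proof}

\end{document}
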